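\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}

\title{Exact Minimax Quickest Detection under Pollak's Criterion --
A Switching Curve Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pollak's problem, posed in 1985, is to detect a change in distribution with the
smallest worst-case conditional delay for a given mean time to false alarm.
We characterize its exact solutions for every false alarm level and every pair
of equivalent observation distributions. A minimax rule stops when a weighted
Shiryaev--Roberts statistic crosses a deterministic switching curve. The weights
minimize an explicit convex function, and they determine the curve through a
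scalar dynamic program. If the likelihood ratio has no atoms, the minimax rule
is unique and is not randomized. We then show that the known candidates fail.
If the likelihood ratio has a positive density on an interval, Pollak's
randomized rule is not minimax at any false alarm level. If the log-likelihood
ratio has a log-concave density, as for a Gaussian mean shift, then at all large
false alarm levels no rule based on the ordinary Shiryaev--Roberts statistic is
minimax, whatever its head start and its sequence of thresholds.
\end{abstract}

\section{Introduction}\label{sec:intro}

In quickest detection, independent observations switch from a density $f$ to a
density $g$ after an unknown time $\nu$. A stopping rule $\tau$ should announce
the switch promptly while rarely raising a false alarm. Two of the three
standard formulations have long been solved. If $\nu$ has a geometric prior,
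Shiryaev's rule is optimal \cite{Shi63}. Under Lorden's worst-case criterion
\cite{Lor71}, CUSUM is optimal \cite{Mou86}.

The third formulation, which is the subject of this paper, is due to Pollak
\cite{Pol85}:
\begin{equation}\label{eq:pollak}
\text{minimize } J(\tau)=\sup_{\nu\ge0}\E_\nu\{\tau-\nu\mid\tau>\nu\}
\quad\text{subject to } \E_\infty\tau\ge\gamma .
\end{equation}
Work on (\ref{eq:pollak}) has centered on the Shiryaev--Roberts (SR) statistic
\begin{equation}\label{eq:sr}
S_0=r,\qquad S_n=(1+S_{n-1})L_n,
\end{equation}
where $L_n$ is the likelihood ratio of the $n$th observation and $r\ge0$ is a
head start. Pollak drew $r$ from the quasi-stationary distribution and stopped
at a constant threshold. He showed that this SRP rule is optimal to within
$o(1)$ as $\gamma\to\infty$. A proof of its exact optimality \cite{Yak97} was
found to be incorrect by Mei \cite{Mei06}. Moustakides, Polunchenko and
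Tartakovsky \cite{MPT11} proposed a deterministic head start, which gives the
SR-$r$ rule. This rule is also optimal to within $o(1)$ \cite{TPP12}.
Polunchenko and Tartakovsky \cite{PT10} proved that an SR-$r$ rule is exactly
optimal whenever it is an \emph{equalizer}, that is, whenever its conditional
delay does not depend on $\nu$. They gave an exponential model in which, for
small $\gamma$, this happens and SRP is suboptimal. To our knowledge, the exact
solution of (\ref{eq:pollak}) has remained open outside such special cases;
see \cite{TNB14} for an account.

\subsection*{Main Results and Organization of paper}

Switching curves also arise in the approach of Krishnamurthy \cite{Kri10} to Bayesian
detection with a non-geometric change time. There, monotonicity is propagated
through value iteration by means of the monotone likelihood ratio (MLR) order,
and the optimal policy is shown to have a threshold switching curve.
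Problem (\ref{eq:pollak}) has no prior and is not considered in \cite{Kri10}.
We show that it is equivalent to a Bayesian stopping problem with a least
favorable weighting of the change time. In general these weights are neither
geometric nor flat, and a monotonicity argument identifies the optimal rule.

(i) \emph{The Minimax Rule}: Sec.\ref{sec:model} formulates the stopping problem
associated with weights $w_0,w_1,\ldots$. Our main result (Theorem
\ref{thm:main} in Sec.\ref{sec:main}) gives necessary and sufficient conditions
for a rule to solve (\ref{eq:pollak}). When $L_1$ has no atoms, the unique
solution is
\begin{equation}\label{eq:rule}
\tau_w=\inf\{n\ge1:R_n\ge A_n\},\qquad R_0=0,\quad R_{n+1}=(R_n+w_n)L_{n+1}.
\end{equation}
Here $w$ minimizes a convex function, and the thresholds $A_n$ are computed
from $w$.

(ii) \emph{Computation}: Theorem \ref{thm:comp} shows that convex programs in
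$N$ variables approximate the solution, with an explicit error bound that
decays exponentially in $N$.

(iii) \emph{Shiryaev--Roberts Rules}: Can one keep the statistic (\ref{eq:sr})
and reach the optimum by tuning the head start, or by letting the threshold vary
with time? Theorem \ref{thm:sr} in Sec.\ref{sec:sr} shows, under a density
assumption, that the sufficient condition of \cite{PT10} is also necessary.
An MLR argument then shows that this condition fails for all large $\gamma$ in
every log-concave model.

Lagrange multipliers are a standard device in sequential analysis; see, for
example, \cite{Mou86}. The closest precedent to our argument is the lower bound
of \cite{MPT11,PT10}, which uses weights proportional to $(1+r,1,1,\ldots)$.
We show that unrestricted weights close the gap left by that bound, and that
varying the weights is necessary.

\section{Stopping Time Formulation}\label{sec:model}

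\subsection{Model and Minimax Objective}
The model has three ingredients.

1. \emph{Observations}: Let $f$ and $g$ be densities of two distinct, mutually
absolutely continuous distributions. Under $\P_\nu$, the observations
$y_1,y_2,\ldots$ are independent, and $y_n$ has density $f$ for $n\le\nu$ and
density $g$ for $n>\nu$. We abbreviate $\P_\infty,\E_\infty$ to $\P,\E$. Define
\[
L_n=g(y_n)/f(y_n),\qquad \Lambda_{\nu,n}=\prod_{i=\nu+1}^nL_i .
\]
The symbol $L$ denotes a generic copy of $L_1$.

2. \emph{Rules}: Let $U$ be an independent uniform random variable, available
for randomization, and let $\F_n=\sigma(U,y_1,\ldots,y_n)$. A \emph{rule} is an
$(\F_n)$-stopping time $\tau\ge1$. For $n\ge\nu$,
\begin{equation}\label{eq:com}
\P_\nu(\tau>n)=\E\{\Lambda_{\nu,n};\,\tau>n\}.
\end{equation}

3. \emph{Objective}: Put $D_\nu(\tau)=\E_\nu\{\tau-\nu\mid\tau>\nu\}$. The
supremum in (\ref{eq:pollak}) is over those $\nu$ with $\P(\tau>\nu)>0$.
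Let $J^*(\gamma)$ be the infimum in (\ref{eq:pollak}). A rule attaining it is
called \emph{minimax}.

For a delay level $d$, define
\[
c_\nu(\tau)=\E_\nu(\tau-\nu)^+-d\,\P(\tau>\nu).
\]
We call $\tau$ \emph{$d$-feasible} if $J(\tau)\le d$, or equivalently if
$c_\nu(\tau)\le0$ for all $\nu$. Let
\begin{equation}\label{eq:Gamma}
\Gamma(d)=\sup\{\E\tau:\ \tau\text{ is $d$-feasible}\}.
\end{equation}
The objective and the constraints of (\ref{eq:Gamma}) are linear under
randomization between rules.

\subsection{The Weighted Stopping Problem}
Fix $d>1$ and a nonnegative sequence $w=(w_\nu)_{\nu\ge0}$. The statistic in
(\ref{eq:rule}) equals $R_n=\sum_{\nu<n}w_\nu\Lambda_{\nu,n}$.
By (\ref{eq:com}), every bounded rule satisfies
\begin{equation}\label{eq:lagr}
\E\tau-\sum_\nu w_\nu c_\nu(\tau)=\E\sum_{n=0}^{\tau-1}\rho_n,
\qquad \rho_n=1+(d-1)w_n-R_n .
\end{equation}

\emph{Value Iteration}: For a horizon $N$, set $V_N^N=0$. For $n<N$ and $x\ge0$,
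define
\begin{equation}\label{eq:vi}
\begin{split}
Q_n^N(x)&=1+(d-1)w_n-x+\E\,V_{n+1}^N\bigl((x+w_n)L\bigr),\\
V_n^N(x)&=\max\{0,Q_n^N(x)\}.
\end{split}
\end{equation}
By backward induction, $\Phi_d^N(w)=Q_0^N(0)=V_0^N(0)$ is the maximum of
(\ref{eq:lagr}) over rules $\tau\le N$. It is therefore convex in $w$.
As $N\to\infty$, these quantities increase to limits $Q_n$, $V_n$ and
$\Phi_d(w)$, which may be infinite. By monotone convergence, the limits also
satisfy (\ref{eq:vi}).

The map $x\mapsto(x+w_n)L$ is affine and increasing. Hence induction on
(\ref{eq:vi}) shows that
\begin{equation}\label{eq:mono}
V_n(x)\ \text{ and }\ Q_n(x)+x\ \text{ are convex and nonincreasing in } x .
\end{equation}
If $Q_n$ is finite, it therefore has a unique zero $A_n\ge1+(d-1)w_n$. It is
positive to the left of $A_n$ and negative to the right. We call $n\mapsto A_n$
the \emph{switching curve} of $w$. The same argument gives a zero $A_n^N$ of
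$Q_n^N$.

\section{Exact Solution of Pollak's Problem}\label{sec:main}

\subsection{Main Result: Switching Curve of the Minimax Rule}

\begin{theorem}[Minimax Rule]\label{thm:main}
Let $\gamma>1$ and $d=J^*(\gamma)$.\\
(i) Minimax rules exist, and each has $\E\tau=\gamma$. The value $d$ is the
unique solution in $(1,\infty)$ of
\begin{equation}\label{eq:dual}
\min_{w\ge0}\Phi_d(w)=\gamma,
\end{equation}
and the minimum is attained. Let $w$ be any minimizer.\\
(ii) The functions $V_n$ are uniformly bounded, $w_0>0$, and
\[
1+(d-1)w_n\le A_n\le\gamma\quad\text{for all } n.
\]
(iii) A rule $\tau$ is minimax if and only if the following two conditions hold.
\begin{itemize}
\item[(a)] Almost surely on $\{\tau\ge n\}$, the rule continues at time $n$ if
$R_n<A_n$ and stops if $R_n>A_n$.
\item[(b)] $\P(\tau>\nu)>0$ and $D_\nu(\tau)\le d$ for all $\nu$, and
$D_\nu(\tau)=d$ whenever $w_\nu>0$.
\end{itemize}
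(iv) If $L$ has no atoms, then $\tau_w$ in (\ref{eq:rule}) is minimax, and every
minimax rule equals $\tau_w$ almost surely. \qed
\end{theorem}

Theorem \ref{thm:main} is proved in Appendix \ref{app:main}.

\subsection{Discussion of Theorem \ref{thm:main}}

\subsubsection{Interpretation}
The sequence $w$ acts as an unnormalized least favorable prior, and $R_n$ acts
as the posterior odds of a change. The weights affect the rule in two ways.
They enter the statistic, and through the reward $(d-1)w_n$ they also move the
threshold. The second effect comes from the conditioning on $\{\tau>\nu\}$ in
(\ref{eq:pollak}).

\subsubsection{Scope}
The theorem needs no moment or monotonicity assumptions. It specifies the
weights by a convex program and does not give them in closed form. By (b), the
minimax rule equalizes the delay on the support of $w$. We do not claim that
this support always contains every $\nu$.

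\subsubsection{Structure of Proof}
The difficulty is that (\ref{eq:Gamma}) has infinitely many constraints, whose
slack tends to zero as $\nu\to\infty$. The proof has three parts.
First, truncating a rule preserves feasibility. This lets us pass to the limit
in the multipliers of the finite horizon problems.
Second, an identity writes $\Phi_d(w)-\E(\tau\wedge N)$ as a sum of nonnegative
terms. Their vanishing gives (a) and (b).
Third, a feasible rule remains feasible when it is restarted after any time $n$.
This gives the bounds in (ii), which in turn make (a) and (b) sufficient.

\subsection{Algorithm to Compute the Switching Curve}\label{sec:alg}

Let $\Gamma_N(d)$ be the supremum (\ref{eq:Gamma}) restricted to rules
$\tau\le N$. Let $\tau_w^N$ stop at the first $n\in\{1,\ldots,N-1\}$ with
$R_n\ge A_n^N$, and at $N$ if there is no such $n$.

\begin{theorem}\label{thm:comp}
Let $d>1$. The convex function $\Phi_d^N$ has a minimizer $w^N$ on
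$[0,\infty)^N$, and for any such minimizers:\\
(i) $\Phi_d^N(w^N)=\Gamma_N(d)$ and
$0\le\Gamma(d)-\Gamma_N(d)\le\Gamma(d)\,e^{-N/\Gamma(d)}$.\\
(ii) The sequence $(w^N)$ is bounded in each coordinate, and each of its
coordinatewise limit points minimizes $\Phi_d$.\\
(iii) If $L$ has no atoms, then $\tau^N_{w^N}$ is $d$-feasible and has mean
$\Gamma_N(d)$ under $\P$. \qed
\end{theorem}

The proof is in Appendix \ref{app:main}. By (\ref{eq:lagr}), the vector
$(-c_\nu(\tau_w^N))_{\nu<N}$ is a subgradient of $\Phi_d^N$ at $w$. This gives the
following projected subgradient iteration, for $k=1,2,\ldots$.

\emph{Step 1}: Compute the thresholds $A_n^N$ from (\ref{eq:vi}).

\emph{Step 2}: Evaluate $c_\nu(\tau_w^N)$ for $\nu<N$.

\emph{Step 3}: Replace $w_\nu$ by $\max\{0,\,w_\nu+c_\nu(\tau_w^N)/k\}$.

Thus weight is added at the change times whose delay is too large. Since the
objective is convex, every local minimum is global. A scalar search over $d$
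then matches the required $\gamma$.

\section{Suboptimality of Shiryaev--Roberts Rules}\label{sec:sr}

An \emph{SR rule} is a rule of the form $\inf\{n\ge1:S_n\ge B_n\}$, with $S_n$
as in (\ref{eq:sr}). The head start $r\ge0$ and the thresholds
$B_n\in(0,\infty]$ are arbitrary and may depend on $U$. This class contains the
SRP and SR-$r$ rules, together with their versions with time-varying thresholds.
We use the following assumptions, of which the second implies the first.
\begin{itemize}
\item[(A1)] $L$ has a density that is positive on an interval
$(\ell_-,\ell_+)$ and zero outside it.
\item[(A2)] Under $\P_0$, $\log L$ has a log-concave density.
\end{itemize}

\begin{theorem}\label{thm:sr}
(i) Assume (A1) and let $\gamma>1$. If an SR rule is minimax, then its head start
is almost surely constant, it agrees almost surely with a constant threshold
SR-$r$ rule, and it is an equalizer. In particular, the SRP rule is never
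minimax.\\
(ii) Assume (A2). There is a finite $\gamma_0$, depending on $f$ and $g$, such
that for $\gamma\ge\gamma_0$ no SR rule is minimax. \qed
\end{theorem}

The proof is in Appendix \ref{app:sr}. It does not give a numerical value for
$\gamma_0$.

\emph{Example (i)}: For a shift in the mean of Gaussian observations, $\log L$
is Gaussian. So (A2) holds for every shift size.

\emph{Example (ii)}: For a change in the rate of exponential observations,
$\log L$ is affine in the observation, and again (A2) holds. The example of
\cite{PT10} belongs to this family. By Theorem \ref{thm:sr}(ii), the optimality
of SR-$r$ proved there for small $\gamma$ fails for all large $\gamma$.

\section{Conclusions}

Pollak's problem is solved by a weighted SR statistic and a switching curve,
both obtained from the convex program (\ref{eq:dual}). In log-concave models with
rare false alarms, no choice of head start or thresholds can replace the varying
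weights. It remains to determine when all the weights are positive, and whether
they converge as $n\to\infty$.

\appendix

\subsection{Stochastic Orders and Cited Results}\label{app:cited}

For densities $\pi,\tilde\pi$ on the real line with common support, write
$\pi\ge_r\tilde\pi$ (MLR order) if $\pi/\tilde\pi$ is nondecreasing on that
support.

\begin{result}[\cite{MS02}]\label{res:order}
(i) If $\pi\ge_r\tilde\pi$, then $\int h\pi\ge\int h\tilde\pi$ for every
nonnegative nondecreasing function $h$.
(ii) Two bounded, coordinatewise nonincreasing functions of independent random
variables have nonnegative covariance.
\end{result}

\begin{result}[\cite{Pre73}]\label{res:prek}
Marginals of a log-concave function on Euclidean space are log-concave.
\end{result}

Let $\delta_B(r)$ be the $\P_0$-mean of the SR rule with head start $r$ and
constant threshold $B$. Define
\begin{equation}\label{eq:F}
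I=\E_0\log L,\qquad Y=\sum_{k\ge1}\Lambda_{0,k}^{-1},\qquad
F(r)=\E_0\log(1+r+Y).
\end{equation}

\begin{result}\label{res:renew}
Suppose $\log L$ is non-arithmetic and $\E_0(\log L)^2<\infty$.\\
(i) \cite{TPP12} (see also \cite{Woo82,TNB14}) There is a constant $\varkappa$
such that, for every fixed $r\ge0$,
\[
I\delta_B(r)=\log B+\varkappa-F(r)+o(1)\quad\text{as } B\to\infty .
\]
(ii) \cite{Lor70} There is a constant $C$ such that, for all $B>1$,
\[
I\,\E_0\inf\{n:\Lambda_{0,n}\ge B\}\le\log B+C.
\]
\end{result}

\subsection{Properties of Feasible Rules}

\begin{lemma}\label{lem:feas}
In (i)--(iii), let $d>1$ and let $\tau$ be $d$-feasible.\\
(i) $\tau\wedge N$ is $d$-feasible, and $c_\nu(\tau\wedge N)\le c_\nu(\tau)$ for
$\nu<N$.\\
(ii) $d\le\Gamma(d)<\infty$.\\
(iii) $\E(\tau-n)^+\le\Gamma(d)\P(\tau>n)$ and
$\E(\tau-n)^+\le\Gamma(d)e^{-n/\Gamma(d)}$.\\
(iv) Suppose $\tau_j$ is $d_j$-feasible, $d_j\to d\ge1$ and $\E\tau_j\to m$. Then
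some $d$-feasible rule $\tau$ has $\E\tau=m$. If all $\tau_j\le N$, we may take
$\tau\le N$.
\end{lemma}

\emph{Proof}: (i) For $\nu<N$, truncation decreases $(\tau-\nu)^+$ and preserves
the event $\{\tau>\nu\}$. For $\nu\ge N$, we have $c_\nu(\tau\wedge N)=0$.

(ii) A geometric time of mean $d$, independent of the observations, is
$d$-feasible. So $\Gamma(d)\ge d$. For the upper bound, we may assume by (i) that
$\tau$ is bounded. Summing the constraints and using (\ref{eq:com}) gives
\[
\E\sum_{n<\tau}\sum_{\nu<n}\Lambda_{\nu,n}\le d\,\E\tau .
\]
Choose an integer $k$ with $(k+1)/2>d+1$, and define the i.i.d.\ variables
\[
\xi_j=\min\Bigl\{M,\ \sum_{(j-1)k\le\nu<n\le jk}\Lambda_{\nu,n}\Bigr\}.
\]
The inner sum has mean $k(k+1)/2$. So we can fix $M$, independently of $\tau$,
such that $\E\xi_1\ge k(d+1)$. The variable $\sigma=\lceil\tau/k\rceil$ is a
stopping time for $(\F_{jk})_j$, and $(\sigma-1)k<\tau$. Wald's identity gives
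\[
(d+1)\E\tau\le\E\sum_{j\le\sigma}\xi_j\le M+d\,\E\tau .
\]
Hence $\E\tau\le M$.

(iii) Suppose $\P(\tau>n)>0$, and condition on $\{\tau>n\}$. The vector
$(U,y_1,\ldots,y_n)$ then has the same law under all $\P_\nu$ with
$n\le\nu\le\infty$, and it is independent of the later observations. So $\tau-n$
is a randomized rule for $y_{n+1},y_{n+2},\ldots$, with conditional delays
$D_{n+k}(\tau)\le d$. This proves the first inequality. For $t_n=\E(\tau-n)^+$,
it reads $t_n\le\Gamma(d)(t_n-t_{n+1})$. Iterating gives the second.

(iv) Let $q_n^j=\P(\tau_j>n\mid y_1,\ldots,y_n)$. Along a diagonal subsequence,
$q_n^j\to q_n$ weakly in $L^2(\P)$ for every $n$. The $q_n^j$ are uniformly
bounded, so convergence also holds against integrable functions. The limit $q_n$
is a function of $y_1,\ldots,y_n$, and $1=q_0\ge q_1\ge\cdots\ge0$.
Put $\tau=\inf\{n:q_n\le U\}$. By (\ref{eq:com}),
$\P_\nu(\tau_j>n)\to\P_\nu(\tau>n)$ for all $\nu\le n$. Fatou's lemma then gives
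$c_\nu(\tau)\le0$. The uniform tail bound in (iii), applied at the level
$1+\sup_jd_j$, gives $\E\tau=m$. If all $\tau_j\le N$, then $q_N=0$. \qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:comp}}\label{app:main}

Fix any $d>1$, and write $\Gamma=\Gamma(d)$ and $\Phi=\Phi_d$. Call a rule
\emph{$d$-optimal} if it attains (\ref{eq:Gamma}). Such rules exist by Lemma
\ref{lem:feas}(iv). We relate them to minimax rules in Step 6.

\emph{Step 1: A decomposition of the duality gap}.
Suppose $\Phi(w)<\infty$. From (\ref{eq:vi}),
$\E V_{n+1}(R_{n+1})\le\E V_n(R_n)+\E R_n$, so all the expectations below are
finite. For a rule $\tau$, put
\[
\eta_n=\E\{Q_n(R_n)^-;\,\tau>n\}+\E\{Q_n(R_n)^+;\,\tau=n\}\ge0 .
\]
Since $V_n=Q_n^+=Q_n+Q_n^-$, equation (\ref{eq:vi}) gives
\begin{equation}\label{eq:step}
\E\{V_n(R_n);\tau\ge n\}
=\E\{\rho_n;\tau>n\}+\eta_n+\E\{V_{n+1}(R_{n+1});\tau\ge n+1\}.
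\end{equation}
Summing over $n<N$ and using (\ref{eq:lagr}), we obtain
\begin{equation}\label{eq:key}
\Phi(w)-\E(\tau\wedge N)
=-\sum_{\nu<N}w_\nu c_\nu(\tau\wedge N)+\sum_{n<N}\eta_n
+\E\{V_N(R_N);\tau\ge N\}.
\end{equation}
If $\tau$ is $d$-feasible, all three terms on the right are nonnegative. Hence
$\Phi(w)\ge\Gamma$ for every $w\ge0$.

\emph{Step 2: Existence of weights, and Theorem \ref{thm:comp}}.
By randomization, the vectors $(\E\tau,c_0(\tau),\ldots,c_{N-1}(\tau))$ with
$\tau\le N$ form a bounded convex set. Choose $\theta\in(0,1-1/d)$, and let
$\sigma_\theta$ be an independent geometric time with
$\P(\sigma_\theta>n)=\theta^n$. With $a=d-1/(1-\theta)>0$,
\[
c_\nu(\sigma_\theta\wedge N)\le-a\theta^\nu,\qquad\nu<N .
\]
So Slater's condition holds. The Lagrange duality theorem \cite{Lue69} gives
$\Gamma_N(d)=\min_{w\ge0}\Phi^N(w)$, with the minimum attained. Truncating a
$d$-optimal rule and using Lemma \ref{lem:feas}(iii) proves Theorem
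\ref{thm:comp}(i).

Evaluating (\ref{eq:lagr}) at $\sigma_\theta\wedge N$ shows that
$a\sum_{\nu<N}\theta^\nu w^N_\nu\le\Gamma$. So $(w^N)$ is bounded in each
coordinate. Let $w$ be a coordinatewise limit point. For $M\le N$,
\[
\Phi^M(w^N)\le\Phi^N(w^N)\le\Gamma .
\]
The function $\Phi^M$ is a supremum of affine functions of $M$ coordinates with
bounded coefficients, so it is continuous. Hence $\Phi^M(w)\le\Gamma$ for every
$M$. Together with Step 1, this gives
\begin{equation}\label{eq:strong}
\Phi(w)=\min_{w'\ge0}\Phi(w')=\Gamma ,
\end{equation}
which proves Theorem \ref{thm:comp}(ii).

By Lemma \ref{lem:feas}(iv), some rule attains $\Gamma_N(d)$. That rule maximizes
(\ref{eq:lagr}) at $w^N$ over $\tau\le N$. If $L$ has no atoms, $R_n$ has no
positive atoms, so $\P(R_n=A_n^N)=0$. The maximizer is then almost surely
$\tau^N_{w^N}$. This proves Theorem \ref{thm:comp}(iii).

\emph{Step 3: Necessary conditions}.
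From now on, $w$ is any minimizer of $\Phi$. If $w_0=0$, then
$\Phi(w)=1+\Phi(w_1,w_2,\ldots)\ge1+\Gamma$, contrary to (\ref{eq:strong}).
So $w_0>0$.

Let $\tau$ be $d$-optimal. The left side of (\ref{eq:key}) tends to zero, and so
does each term on the right. By Lemma \ref{lem:feas}(i), it follows that
\begin{equation}\label{eq:slack}
w_\nu c_\nu(\tau)=0\quad\text{and}\quad\eta_n=0\qquad\text{for all }\nu,n.
\end{equation}

We claim that $\P(\tau>n)>0$ for every $n$. Otherwise, there is a largest $N$
with $\P(\tau\ge N)>0$. Then $D_{N-1}(\tau)=1<d$, so $w_{N-1}=0$.
Since $\eta_N=0$, we have $V_N(R_N)=0$ almost surely on $\{\tau>N-1\}$.
On that event, therefore, $Q_{N-1}(R_{N-1})=1-R_{N-1}$, and $\eta_{N-1}=0$ forces
$R_{N-1}\le1$. Now $\P(L<1)>0$. So with positive probability, $\tau>N-1$ and
$R_N=R_{N-1}L_N<1$. But then $V_N(R_N)\ge1-R_N>0$, a contradiction.

\emph{Step 4: Uniform bounds}.
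Sum (\ref{eq:step}) from $n$ to $N-1$ and use (\ref{eq:slack}). For $k\ge n$, write
\[
R_k=R_n\Lambda_{n,k}+\sum_{n\le\nu<k}w_\nu\Lambda_{\nu,k}.
\]
Dropping the terms $-R_n\Lambda_{n,k}$ with $k>n$ gives
\[
\E\{V_n(R_n)+R_n;\tau>n\}\le\E(\tau-n)^+
-\sum_{n\le\nu<N}w_\nu c_\nu(\tau\wedge N)+\E\{V_N(R_N);\tau\ge N\}.
\]
The last two terms tend to zero by Step 3. The first is at most
$\Gamma\,\P(\tau>n)$ by Lemma \ref{lem:feas}(iii). Since $\P(\tau>n)>0$, some
$x\ge0$ satisfies $V_n(x)+x\le\Gamma$. In particular $x\le\Gamma$, and
(\ref{eq:mono}) gives
\begin{equation}\label{eq:QG}
Q_n(\Gamma)\le0\quad\text{for all } n.
\end{equation}

Fix $N$, and choose $n$ to attain $v=\max_{k\le N}V_k^N(0)<\infty$. Let $\sigma$
be optimal for the horizon $N$ problem started from $R_n=0$. Let $\zeta$ be the
first $k>n$ with $\Lambda_{n,k}\ge2$. The martingale maximal inequality gives
$\P(\zeta<\infty)\le1/2$. So using $\sigma\wedge\zeta$ in place of $\sigma$ loses
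at most $v/2$ in expected reward. Starting from $R_n=\Gamma$ in place of $0$
loses a further amount of at most
\[
\Gamma\,\E\sum_{n\le k<\zeta}\Lambda_{n,k}=\Gamma\,\E_n(\zeta-n)=:\Gamma b .
\]
Here $b$ does not depend on $n$. It is finite because $\log L$ has positive
(possibly infinite) mean under $\P_0$. By (\ref{eq:QG}),
$0=V_n^N(\Gamma)\ge v/2-\Gamma b$. Hence $0\le V_k\le2\Gamma b$ for all $k$.

So every $Q_n$ is finite, and $1+(d-1)w_n\le A_n\le\Gamma$. By Step 3, every
$d$-optimal rule satisfies conditions (a) and (b) of Theorem \ref{thm:main}.

\emph{Step 5: Sufficiency}.
Let $\tau$ satisfy (a) and (b). Then $\E\tau\le\Gamma$ and all $\eta_n=0$.
The last term of (\ref{eq:key}) tends to zero because the $V_N$ are uniformly
bounded. The first term on its right side equals
$\sum_{\nu<N}w_\nu\E_\nu(\tau-N)^+$. This tends to zero by dominated
convergence, since $w$ is bounded and $\E_\nu(\tau-N)^+\le d\,\P(\tau>\nu)$ for
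$\nu<N$. Hence $\E\tau=\Phi(w)=\Gamma$, so $\tau$ is $d$-optimal.

\emph{Step 6: Return to Pollak's problem}.
Let $\gamma>1$ and $d=J^*(\gamma)$. A geometric rule shows that $d\le\gamma$.
By Lemma \ref{lem:feas}(ii) and (iv), a minimax rule exists. If $d=1$, this rule
equals $1$ almost surely under $\P_0$, and hence under $\P$. That is impossible,
so $d>1$.

Clearly $\Gamma(d)\ge\gamma$. For any $d$-feasible $\tau$ and $\theta\in(0,1)$,
\[
D_\nu(\tau\wedge\sigma_\theta)
=\sum_{k\ge0}\theta^k\,\P_\nu(\tau>\nu+k\mid\tau>\nu)\le1+\theta(d-1)<d .
\]
Also $\E(\tau\wedge\sigma_\theta)\to\E\tau$ as $\theta\uparrow1$. So
$\E\tau>\gamma$ would contradict the definition of $d$. Thus $\Gamma(d)=\gamma$,
and the minimax rules are exactly the $d$-optimal rules.

Suppose that $\Gamma(d')=\gamma$ for some $d'>1$. Then $d\le d'$, and a minimax
rule $\tau$ is $d'$-optimal. Step 3 at level $d'$ gives $D_0(\tau)=d'$, so
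$d'\le d$. This proves (i)--(iii) of Theorem \ref{thm:main}.

Finally, if $L$ has no atoms, then $\P(R_n=A_n)=0$ for all $n$. By (a), every
minimax rule equals $\tau_w$ almost surely. Since a minimax rule exists, (iv)
follows. \qed

\subsection{Proof of Theorem \ref{thm:sr}}\label{app:sr}

\emph{Statement (i)}. Suppose an SR rule is minimax. By Theorem
\ref{thm:main}(iv), it equals $\tau_w$ almost surely. By Fubini's theorem, for
almost every value of $U$, the resulting rule with deterministic $(r,(B_n))$
equals $\tau_w$ almost surely. Fix such a value.

The time $\tau_w$ is finite but unbounded, so $\P(\tau_w=n)>0$ for infinitely
many $n$. Take such an $n\ge2$. Regard $S_k$ and $R_k$ as polynomials in
$l=(L_1,\ldots,L_n)$, and let
\[
O=\{l\in(\ell_-,\ell_+)^n:\ S_k(l)<B_k\text{ for }1\le k<n\}.
\]
This set is open. It is connected, because any two of its points are joined
within it to their coordinatewise minimum. On $O$, the function $S_n-B_n$ takes
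both negative and nonnegative values, so it vanishes somewhere. Hence there is a
nonempty open set of surviving histories $(l_1,\ldots,l_{n-1})$ on which
$B_n/(1+S_{n-1})\in(\ell_-,\ell_+)$.

For almost every such history, the two rules must use the same threshold for
$L_n$. Therefore
\[
B_n(w_{n-1}+R_{n-1})=A_n(1+S_{n-1})
\]
on a set of positive Lebesgue measure, and so identically. The monomials
$l_{\nu+1}\cdots l_{n-1}$, $0\le\nu<n$, are distinct. Comparing coefficients gives
\[
w_0=c(1+r),\qquad w_1=\cdots=w_{n-1}=c,\qquad c=A_n/B_n>0 .
\]
Since $n$ can be arbitrarily large, $w=(c(1+r),c,c,\ldots)$.

It follows that $r=w_0/w_1-1$ does not depend on $U$. Also $R_n=cS_n$ for
$n\ge1$. The threshold $A_n$ depends only on $d$ and $(w_n,w_{n+1},\ldots)$, so
$A_n=A_1$ for $n\ge1$. Thus $\tau_w$ is the SR-$r$ rule with threshold $A_1/c$.
All weights are positive, so it is an equalizer by Theorem \ref{thm:main}(iii).
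Under (A1), a quasi-stationary distribution has a density. So the SRP head start
is not constant.

\emph{Statement (ii)}. Suppose the claim is false. By (i), there are equalizer
SR rules $\tau_j$, with head starts $r_j$ and constant thresholds $B^{(j)}$, such
that $\E\tau_j\to\infty$. Since $\P(L>1)>0$, bounded thresholds would give bounded
means. So $B^{(j)}\to\infty$. Put
\[
\Delta_j(x)=I\bigl(\delta_{B^{(j)}}(0)-\delta_{B^{(j)}}(x)\bigr),
\]
which is nonnegative, bounded and nondecreasing in $x\ge0$. Write $S_\nu^x$ for
(\ref{eq:sr}) with head start $x$. The equalizer property reads
\begin{equation}\label{eq:equal}
\Delta_j(r_j)=\E\{\Delta_j(S_\nu^{r_j})\mid\tau_j>\nu\}\qquad\text{for all }\nu.
\end{equation}

\emph{Step 1: Preliminary estimates}.
Let $h=\E L^{1/2}=\E_0L^{-1/2}<1$. Then $\E_0Y^{1/2}\le\sum_{k\ge1}h^k$. So the
function $F$ in (\ref{eq:F}) is finite and continuous, and
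\[
\log(1+x)\le F(x)\le F(0)+\log(1+x).
\]
By time reversal, $S_\nu^x$ has the same $\P$-law as
$x\Lambda_{0,\nu}+\sum_{k=1}^\nu\Lambda_{0,k}$. The latter converges almost surely
to $S_\infty=\sum_{k\ge1}\Lambda_{0,k}$, and its moments of order $1/2$ are
bounded. By uniform integrability,
\begin{equation}\label{eq:erg}
\E F(S_\nu^x)\to\E F(S_\infty)<\infty\qquad\text{as }\nu\to\infty .
\end{equation}
The variable $S_\infty$ has unbounded support. It has the same law as
$(1+S_\infty)L$, with $L$ independent of $S_\infty$.

By (A2), Result \ref{res:renew} applies. Its first part gives
$\Delta_j\to F-F(0)$ pointwise. The convergence is locally uniform, because the
$\Delta_j$ are monotone and $F$ is continuous. Next,
$S_n^x\le\Lambda_{0,n}(1+x+Y)$, so Wald's identity gives
$I\delta_B(x)\ge\log B-F(x)$. Since $S_n^0\ge\Lambda_{0,n}$ for $n\ge1$, Result
\ref{res:renew}(ii) gives $I\delta_B(0)\le\log B+C$. Hence, for all large $j$,
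\begin{equation}\label{eq:dom}
0\le\Delta_j\le F+C .
\end{equation}

\emph{Step 2: The limiting equalizer equations}.
The indicator of $\{\tau_j>\nu\}$ and the variable $-\Delta_j(S_\nu^{r_j})$ are
nonincreasing in $L_1,\ldots,L_\nu$. So Result \ref{res:order}(ii),
(\ref{eq:equal}) and (\ref{eq:dom}) give
$\Delta_j(r_j)\le\E F(S_\nu^{r_j})+C$. Letting $\nu\to\infty$,
\[
\Delta_j(r_j)\le\E F(S_\infty)+C .
\]
Since $\Delta_j$ is nondecreasing and converges to the unbounded function
$F-F(0)$, the sequence $(r_j)$ is bounded. Pass to a subsequence with $r_j\to r$.

For fixed $\nu$, we have $\P(\tau_j>\nu)\to1$. Dominated convergence in
(\ref{eq:equal}), justified by (\ref{eq:dom}), gives $F(r)=\E F(S_\nu^r)$ for
every $\nu$. Define $G(x)=\E F((1+x)L)$. The case $\nu=1$, the limit
(\ref{eq:erg}) and the stationarity of $S_\infty$ now give
\begin{equation}\label{eq:limit}
G(r)=F(r)=\E F(S_\infty)=\E G(S_\infty).
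\end{equation}

\emph{Step 3: The ratio $G'/F'$ is nondecreasing}.
Let $\varphi(y)=F'(y)=\E_0(1+y+Y)^{-1}$, and put $s=1+x$. Under $\P_0$, we have
$Y=(1+\tilde Y)/L_1$, where $\tilde Y$ is a copy of $Y$ independent of $L_1$.
Therefore
\begin{equation}\label{eq:der}
F'(x)=\E_0\{L\varphi(sL)\},\qquad
G'(x)=\E\{L\varphi(sL)\}=\E_0\varphi(sL).
\end{equation}
Differentiation under the expectation is valid because $L\varphi(sL)\le1$.

Let $p$ be the $\P_0$-density of $\log L$. By (A2) and the convexity of the
logarithm of a sum of exponentials, the function
\[
(u,z_1,\ldots,z_n)\mapsto
\frac{p(z_1)\cdots p(z_n)}{1+e^u+\sum_{k=1}^ne^{-(z_1+\cdots+z_k)}}
\]
is log-concave. Integrate out $z_1,\ldots,z_n$ using Result \ref{res:prek}, and
let $n\to\infty$. This shows that $u\mapsto\varphi(e^u)$ is log-concave.

Consequently, the densities $\pi_s(z)\propto p(z)\varphi(se^z)$ form a chain in
the MLR order: $s<s'$ implies $\pi_s\ge_r\pi_{s'}$. By (\ref{eq:der}),
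\[
F'(x)/G'(x)=\int e^z\pi_s(z)\,dz .
\]
By Result \ref{res:order}(i), this is nonincreasing in $x$.

\emph{Step 4: Contradiction}.
Put $\kappa=G'(r)/F'(r)$ and
\[
\psi(x)=G(x)-G(r)-\kappa\bigl(F(x)-F(r)\bigr).
\]
By Step 3, $\psi$ is nonincreasing on $[0,r]$ and nondecreasing on $[r,\infty)$.
Since $\psi(r)=0$, it is nonnegative. By (\ref{eq:limit}), $\E\psi(S_\infty)=0$.
As $S_\infty$ has unbounded support, $\psi$ vanishes on all of $[r,\infty)$.
So $G'=\kappa F'$ there.

The function $H(y)=y\varphi(y)$ increases strictly to $1$. By (\ref{eq:der}),
$sF'(x)=\E_0H(sL)$ and $sG'(x)=\E H(sL)$. Both tend to $1$ as $x\to\infty$, so
$\kappa=1$. On the other hand, for every $x$,
\[
s\bigl(F'(x)-G'(x)\bigr)=\E\bigl\{(L-1)\bigl(H(sL)-H(s)\bigr)\bigr\}>0 .
\]
This contradiction proves (ii). \qed

\end{document}
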